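\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{Def}{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\Fol}{\mathcal{F}}
\newcommand{\Bt}{\tilde{B}}
\newcommand{\re}{\operatorname{Re}}

\title[Evolution and Settling of Multi-Fold Cycles]{Exponentially Rapid Evolution and Settling of Multi-Fold Limit Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the multi-fold cycles of a polynomial foliation $dH+\e\omega=0$ of $\cc^2$. Dimitrov proved that such a cycle leaves a large domain before $\e$ reaches zero. We show that it leaves before $\e$ has moved by an exponentially small amount, uniformly in the multiplicity and with no assumption on $H$. We find the sharp threshold below which no $m$-fold cycle exists, and the sharp exponent at a simple zero of the Melnikov function. We then answer Ilyashenko's question whether a multi-fold limit cycle can settle on a leaf of the integrable foliation. Under explicit generic conditions, there are limit cycles of every large multiplicity that continue analytically to a regular leaf. On the other hand, in an exactly solvable example there are multi-fold limit cycles that settle along no path.
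\end{abstract}

\maketitle

\section{Introduction}

In their approach to Hilbert's 16th problem, Petrovskii and Landis \cite{PL} proposed to complexify a polynomial vector field and to follow its limit cycles while the field is deformed to an integrable one; see \cite{I02} for the history. The last stage of such a deformation is modelled by the foliations $\Fol^{\e}$ of $\cc^2$ given by
\begin{equation}\label{basic}
dH+\e\omega=0,
\end{equation}
where $H$ is a polynomial, $\omega$ is a polynomial one-form and $\e\in\cc$ is small. The leaves of $\Fol^0$ lie in the fibres $S_u=\{H=u\}$. A loop $\delta$ on a regular fibre determines a Poincar\'e map $P_\e$ close to the identity. A periodic orbit of $P_\e$ gives a loop on a leaf of $\Fol^\e$. Throughout, \emph{period} means least period.

\begin{Def}
The cycle given by an orbit of $P_\e$ of period $m$ is called \emph{$m$-fold}, and \emph{multi-fold} if $m\ge2$. It is a \emph{limit cycle} if the orbit consists of isolated fixed points of $P_\e^m$. The \emph{multiplier} of a loop on a leaf is the derivative of its holonomy.
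\end{Def}

One-fold cycles are well understood. By Pontryagin's criterion \cite{Po}, each simple zero of the Abelian integral $I(u)=\oint_{\delta(u)}\omega$ generates a limit cycle that converges to $\delta(u)$ as $\e\to0$. Ilyashenko asked three questions about multi-fold cycles, recorded in \cite{D1,D2}.

\smallskip
\noindent (1) \emph{Do limit cycles of arbitrary multiplicity occur in families \eqref{basic}?}

\noindent (2) \emph{How does a multi-fold limit cycle behave as $\e\to0$?}

\noindent (3) \emph{Does it settle on a leaf of $\Fol^0$?}
\smallskip

The closest earlier work is that of Dimitrov. He considered polynomials $H$ that are transverse to infinity and have nondegenerate critical points with distinct values; we call these \emph{generic}. For fixed $m\ge 2$, and on a parameter disc depending on $m$, he proved that an $m$-fold limit cycle leaves a large domain or changes its homotopy type before $\e$ reaches $0$ \cite[Theorem 3]{D1}. He called this \emph{rapid evolution}, but gave no rate. In \cite{D1,D2} he constructed $m$-fold limit cycles for $H=x^2+y^2$, with a perturbation chosen according to $m$. Both papers leave open question (3), as well as existence in general families. We are not aware of later progress on these problems.

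In this article we determine the rate of rapid evolution, prove existence for generic families, and show that both answers to question (3) occur.

Several ideas come from elsewhere. Lemma \ref{time} is a variant of Neishtadt's theorem on exponentially accurate embedding in a flow \cite{N}; see \cite{GV} for a recent version. Lower bounds for periods in terms of a Lipschitz constant go back to Yorke \cite{Y}. The birth of a periodic orbit at a resonant fixed point is classical, and our functions $\e_m$ are inverse to the explosion functions of Buff and Ch\'eritat \cite{BC}. The principle that the monodromy of a Dulac map is the holonomy of a separatrix was used by Gavrilov \cite{G2} to count cycles. Continuation of complex cycles near a polycycle is studied in \cite{I14}.

\section{Main Results}

\subsection{Preliminaries}

Let $H$ be any nonconstant polynomial. There is a finite set $\Sigma$ such that $H$ is a locally trivial fibration of $E=H^{-1}(B)$ over $B=\cc\setminus\Sigma$. Let $\Bt$ be the universal cover of $B$. We write $u$ both for a point of $\Bt$ and for its projection. A loop $\delta$ on one fibre extends to a family $\delta(u)$, $u\in\Bt$.

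By a \emph{disc} $K\subset\Bt$ we mean a closed disc with analytic boundary. Every compact set lies in one. For small $\e$ the Poincar\'e map is defined near $K$, and is holomorphic in $(u,\e)$ in a suitable coordinate on the cross-section (Lemma \ref{coord}). If it is the identity for all $\e$, there are no multi-fold cycles. Otherwise
\[
P_\e(u)=u+\e^kM(u)+O(\e^{k+1}),\qquad M\not\equiv0,
\]
where $M$ is the first nonzero Melnikov function. If $I\not\equiv0$, then $k=1$ and $M=-I$. We write the multiplier of a fixed point as $e^{2\pi i\alpha}$ with $\alpha$ small.

Let $u_0$ be a simple zero of $M$. Let $\phi$ be the solution of
\[
w\phi'(w)=M(\phi(w))/M'(u_0),\qquad \phi(0)=u_0,\quad\phi'(0)=1,
\]
and let $R\le\infty$ be the largest radius such that $\phi$ maps $\{|w|<R\}$ holomorphically to $\Bt$. Then $\phi$ is injective. Indeed, $\phi(w_1)=\phi(w_2)$ implies $\phi(sw_1)=\phi(sw_2)$ for $0<s\le1$ by uniqueness of solutions, and hence $w_1=w_2$. The map $P_\e$ has one fixed point $u_\e$ near $u_0$, with multiplier $e^{2\pi i\alpha(\e)}$. We use the coordinate $w=\phi^{-1}(u)-\phi^{-1}(u_\e)$.

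\begin{Def}
A cycle of $\Fol^{\e_0}$ \emph{settles} on a leaf of $\Fol^0$ if there are a path $\e(s)$, $0\le s\le1$, from $\e_0$ to $0$ and a continuous family of loops $\Gamma_s$ on leaves of $\Fol^{\e(s)}$ such that $\Gamma_0$ represents the cycle, $\Gamma_1$ lies on the given leaf, and the multiplier of $\Gamma_s$ differs from $1$ for $s<1$.
\end{Def}

The last condition makes $\Gamma_s$ the unique analytic continuation of $\Gamma_0$. It excludes the trivial way to settle, in which a periodic orbit first collapses onto a fixed point.

\subsection{Main Theorems and Statements}

\begin{thm}\label{rapid}
Let $H$, $\omega$, $\delta$ and the disc $K$ be arbitrary. There are $c,r>0$ such that the following holds for all $m\ge2$ and all parameters $0<|\e|<r$.

\smallskip
\noindent{\em 1.} If $P_\e$ has an orbit of period $m$ in $K$, then it has a fixed point in $K$ whose multiplier $e^{2\pi i\alpha}$ satisfies
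\[
\Bigl|\frac{m\alpha}{p}-1\Bigr|\le e^{-c/|\e|^k}\qquad\text{for some integer }p\ne0.
\]

\noindent{\em 2.} In that case $m|\e|^k(A_K+o(1))\ge2\pi$ as $\e\to0$, uniformly in $m$. Here $A_K$ is the maximum of $|M'|$ over the zeros of $M$ in $K$, and $A_K=0$ if there are none. Moreover, no point of $K$ has period $m$ when $m|\e|^k<c$.

\smallskip
\noindent{\em 3.} Along any continuous family of orbits of period $m$ in $K$, with parameter $\e(s)$, we have
\[
|\e(s)-\e(0)|\le e^{-c/|\e(0)|^k}.
\]
\end{thm}

Point 2 already contains the escape statement of \cite[Theorem 3]{D1}, because the cycles considered there lift to periodic orbits that meet a fixed compact subset of $\Bt$. By point 3, an exponentially small change of $\e$ in any direction forces the orbit to leave $K$ or to drop its period. The theorem also restricts the way in which a cycle can settle.

\begin{cor}\label{cross}
Let $\Gamma_s\subset E$ be a continuous family of loops on leaves of $\Fol^{\e(s)}$, with $\e(1)=0$ and $\Gamma_0$ freely homotopic in $E$ to $\delta^m$. Then for $s$ near $1$ the loop $\Gamma_s$ is homotopic on its leaf to a one-fold cycle traversed $m$ times.
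\end{cor}

At a simple zero we obtain the exact exponent, together with a converse.

\begin{thm}\label{simple}
Let $u_0$ be a simple zero of $M$, and let $0<\rho<\rho'<R$.

\smallskip
\noindent{\em 1.} For small $\e$, every orbit of period $m\ge2$ in $\{|w|\le\rho\}$ satisfies
\[
|\alpha(\e)-p/m|\le(\rho/\rho')^{1/|\alpha(\e)|}\qquad\text{for some integer }p\ne0.
\]

\noindent{\em 2.} For all large $m$ there is a holomorphic function $\e_m$ on $\{|w|<\rho\}$ such that each $w\ne0$ has period $m$ for $\e=\e_m(w)$. It satisfies $\alpha(\e_m(0))=1/m$ and
\[
m\e_m^k\to\frac{2\pi i}{M'(u_0)},\qquad
\limsup_{m\to\infty}|\e_m(w)-\e_m(0)|^{1/m}\le\frac{|w|}{R}.
\]
If $\e_m$ is nonconstant, all these orbits give limit cycles. The multiplier of such a cycle differs from $1$ exactly when $\e_m'(w)\ne0$.
\end{thm}

Thus the constant $2\pi$ in Theorem \ref{rapid} is sharp. Theorem \ref{example} will show that the exponents are sharp as well.

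Call $a\in\Sigma$ \emph{ordinary} if $S_a$ contains exactly one critical point $o$, this point is nondegenerate, and $H$ is a trivial fibration over a neighborhood of $a$ outside a small ball about $o$. Every critical value of a generic $H$ is ordinary. Transport $\delta$ along a path towards $a$. Let $\nu$ be its algebraic intersection index with the vanishing cycle $\delta_a$, and let $I(a)$ be the limit of $I$ along the path.

\begin{thm}\label{settle}
Suppose that $a$ is ordinary, $\nu\ne0$, and
\begin{equation}\label{generic}
I(a)\ne0,\qquad d\omega(o)\ne0.
\end{equation}
Then $I$ has a sequence of simple zeros $u_N\in\Bt$, whose projections tend to $a$, with the following property. For each $N$ and all large $m$, the function $\e_m$ of the zero $u_N$ is nonconstant, and every $m$-fold limit cycle with $\e_m'(w)\ne0$ settles on a regular leaf.

The path can be chosen in a disc $|\e|\le C/m$. The limiting loop lies on a fibre $S_u$ with $u=u_N+O(1/m)$. It is homologous to $m\delta(u)+\mu\delta_a$, where $\mu\ne0$ does not depend on $m$.
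\end{thm}

A simple instance is $H=y^2-x^2+x^3$ and $\omega=y\,dx$, with $\delta$ a real oval. Here $a=0$, and $|I(a)|$ is the area inside the homoclinic loop.

The next statement confirms the expectation of \cite{D1,D2} that the resonant terms of the Poincar\'e map are generically nonzero.

\begin{cor}\label{almost}
Let $H$ be generic of degree $n+1\ge3$, and let $\delta$ have nonzero algebraic intersection with some vanishing cycle. Let $V$ be the space of forms of degree at most $d$, where $d\ge2n-1$. Then \eqref{generic} holds outside two hyperplanes of $V$. For almost every $\omega\in V$, \emph{every} simple zero of $I$ generates $m$-fold limit cycles for all large $m$.
\end{cor}

\begin{thm}\label{example}
Let $H=xy$ and $\omega=(H-1)(y\,dx+x\,dH)$, and let $\delta$ be the circle $|x|=1$ oriented clockwise. At the zero $u_0=1$ we have $R=1$ and, for fixed $0<|w|<1$,
\[
\e_m(w)-\frac1m=\frac{w^m}{m^2}\,(1+o(1)).
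\]
For large $m$ the corresponding $m$-fold cycle has multiplier different from $1$, and it settles on no leaf of $\Fol^0$ along any path.
\end{thm}

Two things are not claimed. The path in Theorem \ref{settle} may intersect itself, whereas \cite{D1} uses embedded arcs. Also, we do not decide which cycles born at zeros other than the $u_N$ settle.

We outline the two main proofs. For Theorem \ref{rapid}, we construct a one-form whose integral from a point to its image is exponentially close to $1$. A periodic orbit encircles exactly one pole of this form, and the residue formula gives the resonance relation. For Theorem \ref{settle}, we enlarge the periodic orbit until it passes close to $a$, carry it once around a saddle connection, and shrink it again. The cycle has then acquired extra turns along $\delta_a$. These turns prevent the collapse onto the fixed point and allow continuation to $\e=0$.

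\section{The Poincar\'e Map and Its Periodic Orbits}

\subsection{A Coordinate on the Cross-Section}

The pull-back of the fibration to $\Bt$ is smoothly trivial. So it has a smooth section $\varsigma$, and we may base $\delta(u)$ at $\varsigma(u)$. Over a neighborhood of $K$ and for small $\e$, holonomy along these loops defines $P_\e$ on the section. As in \cite{D1}, we give the section the transverse complex structure of $\Fol^\e$.

\begin{lem}\label{coord}
Let $z$ be a holomorphic coordinate near $K$. There is a coordinate $Z_\e=z+O(\e)$ on the section in which $P_\e$ is holomorphic jointly in the point and in $\e$.
\end{lem}

\begin{proof}
The form $\varsigma^*(dH+\e\omega)$ is proportional to $dz+\mu_\e\,d\bar z$, where $\mu_\e$ is smooth, holomorphic in $\e$, and $\mu_0=0$. Cut $\mu_\e$ off outside a neighborhood of $K$, and let $Z_\e$ be the normalized solution of the Beltrami equation. It is holomorphic in $\e$ \cite{AB}.

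Let $F(\cdot,\e)$ be a local first integral with nonzero differential, holomorphic in all variables. Then $F(\varsigma(z),\e)$ solves the same Beltrami equation. So it equals $\Psi(Z_\e(z),\e)$, with $\Psi$ holomorphic in the first variable. Applying $\partial/\partial\bar\e$ shows that $\Psi$ is holomorphic in the second variable too. Holonomy is jointly holomorphic in the coordinates $F$, hence also in $Z_\e$.
\end{proof}

We identify the section with a subset of $\Bt$ by means of this coordinate. Another choice conjugates $P_\e$ by a holomorphic map $\mathrm{id}+O(\e)$, and changes neither $k$ nor $M$.

\subsection{An Approximate Time Form}

In the rest of this section $f(z)=z+v(z)$, where $v\not\equiv0$ is holomorphic and $|v|\le\eta$ on $\{|z|\le1+4d\}$. Constants depend only on $d$, and $\eta$ is small. Let $\|\cdot\|_r$ denote the supremum norm on $\{|z|\le r\}$.

\begin{lem}\label{time}
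There are $c_0>0$ and a holomorphic function $g=v\cdot(1+O(\eta))$ on $\{|z|\le1+d\}$ with the following properties, where $\theta=e^{-c_0/\eta}$. If $|z|\le1$ and $v(z)\ne0$, then, along the straight segment,
\begin{equation}\label{step}
\int_z^{f(z)}\frac{d\zeta}{g(\zeta)}=1+O(\theta).
\end{equation}
If $|z_*|\le1$ is a fixed point with multiplier $e^{2\pi i\alpha}\ne1$, then the period $T=2\pi i/g'(z_*)$ satisfies $\alpha T=1+O(\theta)$.
\end{lem}

\begin{proof}
For $|z|\le1+2d$ and $0\le s\le1$ we have
\begin{equation}\label{chi}
v(z+sv(z))=v(z)(1+\chi_s(z)),\qquad \chi_s=\int_0^sv'(z+s'v)\,ds'=O(\eta).
\end{equation}
We look for $g$ in the form $v/\kappa$. The integral in \eqref{step} then equals
\[
\mathcal L\kappa(z)=\int_0^1\frac{\kappa(z+sv(z))}{1+\chi_s(z)}\,ds .
\]
Put $\mathcal Q=\mathrm{id}-\mathcal L$. For $1\le r\le1+2d$ and $2\eta\le\Delta\le d$, Cauchy's estimate gives
\[
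\|\mathcal Q\kappa\|_{r-\Delta}\le C\eta\Delta^{-1}\|\kappa\|_r,
\]
where we may assume $C\ge1$. Also $\|\mathcal Q1\|_{1+2d}=O(\eta)$. Take $\Delta=eC\eta$ and $n=\lfloor d/\Delta\rfloor$. Then $\|\mathcal Q^{j+1}1\|_{1+d}=O(\eta e^{-j})$ for $0\le j\le n$. The function $\kappa=\sum_{j=0}^n\mathcal Q^j1$ therefore satisfies $\kappa=1+O(\eta)$ and
\[
\mathcal L\kappa=1-\mathcal Q^{n+1}1=1+O(\theta).
\]
At a fixed point with multiplier $\lambda$ we have $\chi_s=s(\lambda-1)$. Hence $\mathcal L\kappa(z_*)=\kappa(z_*)\log\lambda/(\lambda-1)=\alpha T$.
\end{proof}

\subsection{Periodic Orbits and Fixed Points}

\begin{lem}\label{orbit}
Assume that each fixed point in $\{|z|\le1\}$ has $\alpha=0$ or $|\alpha|\ge\sqrt\theta$. Let $z_0,\dots,z_{m-1}$ be an orbit of period $m\ge2$ in this disc. The closed polygon through these points avoids the fixed points, and has nonzero winding number $p$ about exactly one of them. For that fixed point, $m\alpha=p(1+O(\theta))$.
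\end{lem}

\begin{proof}
Parametrize the polygon periodically by $z(j+s)=z_j+sv(z_j)$, $0\le s\le 1$. By \eqref{chi} it avoids the zeros of $v$, and its direction is everywhere within $O(\eta)$ of the direction of $v$. Let $t(s)$ be the integral of $dz/g$ along it. Then $t'=1+O(\eta)$, and by \eqref{step}
\begin{equation}\label{clock}
t(s')-t(s)=s'-s+O(\eta+\theta|s'-s|).
\end{equation}

\emph{A simple subloop.} The polygon is injective on parameter intervals of length $1$. Choose $s_0$ and the least possible $L>1$ with $z(s_0+L)=z(s_0)$, and normalize $t(s_0)=0$. This arc is a Jordan curve $C$ bounding a domain $\Omega\subset\{|z|\le1\}$. Along $C$, corners included, the tangent stays within $O(\eta)$ of $v$. By the theorem on turning tangents and the argument principle, $v$ has exactly one zero $z_*$ in $\Omega$, and it is simple.

Let $T$ be the period at $z_*$. Then $t(s_0+L)=\pm T$, so $L\le2|T|=O(\theta^{-1/2})$ and $\theta L=O(\eta)$. By \eqref{clock} we get $\pm T=L+O(\eta)$ and
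\begin{equation}\label{turn}
\frac{2\pi i}{T}\bigl(t(s')-t(s)\bigr)=\pm\frac{2\pi i(s'-s)}{L}+O\Bigl(\frac{\eta}{L}\Bigr)\qquad\text{for }|s'-s|\le2L.
\end{equation}

\emph{The linearizing disc.} Let $\varphi$ solve $w\varphi'=g(\varphi)/g'(z_*)$ with $\varphi(0)=z_*$ and $\varphi'(0)=1$. Let $\{|w|<R_*\}$ be the largest disc on which $\varphi$ is holomorphic with $|\varphi|<1+d$. By Liouville's theorem $R_*<\infty$. As in Section 2.1, $\varphi$ is injective, so its image contains no other zero of $g$. Along a ray, changing $\log|w|$ by $1/L$ moves $\varphi$ by at most $\eta$. Extending $\varphi$ by the flow of $g$, we obtain:
\begin{equation}\label{margin}
\text{if }|\varphi|\le1+\eta\text{ on a circle }|w|=\varrho<R_*,\text{ then }\varrho\le R_*e^{-5/L}.
\end{equation}

The local inverse $w(z)$ of $\varphi$ satisfies $dw/w=2\pi i\,dz/(Tg)$. So it extends holomorphically to $\overline\Omega$, with a single simple zero. Let $\varrho_0=\min_C|w|$. Each value in $\{|w|<\varrho_0\}$ is taken exactly once in $\Omega$, so $\varphi$ maps this disc into $\Omega$. By \eqref{margin}, $\varrho_0\le R_*e^{-5/L}$. By \eqref{turn}, $|w|\le R_*e^{-4/L}$ on $C$, and hence on $\overline\Omega$. Thus $\varphi(w(z))=z$ on $\overline\Omega$.

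\emph{The whole polygon lies in this disc.} Put
\[
W(s)=w(z(s_0))\,e^{2\pi it(s)/T},\qquad s\ge s_0.
\]
As long as $|W|<R_*$ we have $z(s)=\varphi(W(s))$, since both sides solve $z'=g(z)t'$. Suppose that $|W|$ reaches the value $\varrho=R_*e^{-2/L}$ for the first time at some $s$. By \eqref{turn}, during the next $2L$ units of time $W$ meets every ray, while $\log|W|$ stays within $1/L$ of $\log\varrho$. At these points $|\varphi|\le1$. Hence $|\varphi|\le1+\eta$ on $|w|=\varrho$, which contradicts \eqref{margin}.

So the polygon lies in the simply connected image of $\varphi$, and it can wind only about $z_*$. If $p$ is its winding number, the residue formula and \eqref{step} give $pT=m(1+O(\theta))$. Therefore $p\ne0$, and the claim follows from $\alpha T=1+O(\theta)$.
\end{proof}

\section{Rapid Evolution at an Exponential Rate}

\subsection{Proof of Theorem \ref{rapid}}

Choose a coordinate in which $K=\{|z|\le1\}$. It extends to a larger disc, on which $|P_\e-\mathrm{id}|\le\eta=C|\e|^k$.

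For $\e\ne0$ the fixed points are the zeros of the holomorphic function $\e^{-k}(P_\e(z)-z)$, which does not vanish identically at $\e=0$. Near $K$, and for $0<|\e|<r$, they form finitely many disjoint Puiseux branches. Each branch is parametrized by a variable $\zeta$ with $\e=\zeta^q$. On a branch, either $\alpha\equiv0$, or $\alpha=\Lambda(\zeta)^l$, where $l\ge1$ and $\Lambda$ is a local coordinate vanishing at $0$. So $|\alpha|$ is either zero or at least a fixed power of $|\e|$. Lemma \ref{orbit} applies and gives point 1.

As $\e\to0$, the fixed points in $K$ approach zeros of $M$ in $K$. Hence $2\pi|\alpha|\le|\e|^k(A_K+o(1))$, and the first claim of point 2 follows from $|p|\ge1$. If $m|\e|^k$ is small enough, the first $m$ iterates of any point of $K$ stay in a fixed larger disc. The first claim, applied to that disc, gives the second.

In point 3 the polygon varies continuously and avoids the fixed points. Its winding number about a simple fixed point is locally constant. So the fixed point of Lemma \ref{orbit} varies continuously on one branch, and $p$ is constant. By point 1 and continuity,
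\[
\Lambda(\zeta(s))=\Lambda_0\bigl(1+O(e^{-c/|\e(s)|^k})\bigr),
\]
where $\Lambda_0$ is a fixed $l$-th root of $p/m$. For small $r$ this first gives $|\e(s)|\le2|\e(0)|$. It then gives the stated bound, with a smaller $c$. \qed

\begin{proof}[Proof of Corollary \ref{cross}]
Lift the homotopy to the trivial fibration over $\Bt$. The loop $\Gamma_1$ lies on the fibre over some $u_1\in\Bt$, and is freely homotopic there to $\delta(u_1)^m$. This homotopy lifts to nearby leaves. So for $s$ near $1$, the loop $\Gamma_s$ comes from a fixed point of $P_{\e(s)}^m$ near $u_1$. By point 2 of Theorem \ref{rapid}, that point is fixed by $P_{\e(s)}$.
\end{proof}

\subsection{Proof of Theorem \ref{simple}}

Fix $\rho'<\rho_1<\rho_2<R$. In the coordinate $w$ the field $M\partial_u$ is linear up to $O(\e)$, and the fixed point is $0$. Hence, on $\{|w|\le\rho_2\}$,
\begin{equation}\label{form}
P_\e(w)=w\,e^{2\pi i\alpha+F(w)},\qquad F(0)=0,\quad F=O(\e\alpha),
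\end{equation}
where $2\pi i\alpha=\e^k(M'(u_0)+O(\e))$.

\emph{Point 1.} Use the submultiplicative norm $\|\sum f_jw^j\|=\sum|f_j|\rho_1^j$. Then $\|F\|=O(\e\alpha)$. Choose $\gamma<1$ with $(\rho/\rho_1)^\gamma\le\rho/\rho'$. Put $n=\lfloor\gamma/|\alpha|\rfloor$ and $\lambda=e^{2\pi i\alpha}$. For $1\le j\le n$ we have $|\lambda^j|\le e^{2\pi}$ and $|\lambda^j-1|\ge c\,j|\alpha|$. In the identity
\[
P_\e(w)^j-w^j=(\lambda^j-1)w^j+\lambda^jw^j(e^{jF}-1),
\]
the norm of the second term is thus $O(\e)$ times the norm of the first.

Consider the operator $f\mapsto f\circ P_\e-f$, followed by truncation at degree $n$, on polynomials of degree at most $n$ without constant term. By the last estimate it is invertible by a Neumann series. So there is such a polynomial $f$ for which
\[
F_1=F+f\circ P_\e-f
\]
vanishes to order $n+1$ and satisfies $\|F_1\|=O(\|F\|)$. On $\{|w|\le\rho\}$ we get
\[
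|F_1|\le C|\e\alpha|(\rho/\rho')^{1/|\alpha|}.
\]
The sum of $2\pi i\alpha+F$ over a nonzero periodic orbit is $2\pi ip$ for an integer $p$. The sums of $F$ and of $F_1$ over the orbit are equal. This proves the estimate, and also that $p\ne0$.

\emph{Point 2.} Put $t=m\e^kM'(u_0)/(2\pi i)$. Let $\tau>0$ be small and fixed, and let $\mathcal T$ be the closed $\tau$-neighborhood of $[0,1]$. For $t\in\mathcal T$, $|w|\le\rho$ and $0\le j\le m$, iteration of \eqref{form} gives
\begin{equation}\label{rot}
P_\e^j(w)=w\exp\Bigl(\frac{2\pi itj}{m}\,(1+O(\e))\Bigr).
\end{equation}
Fix a branch of $\e$ as a function of $t$ near $t=1$. Then $P_\e^m(w)/w-1$ converges uniformly to $e^{2\pi it}-1$. By Rouch\'e's theorem it has exactly one zero in $|t-1|<\tau$, and this zero is simple and tends to $1$. It defines the holomorphic function $\e_m(w)$. At $w=0$ we get $\alpha=1/m$.

By \eqref{rot}, no $j\le m/2$ is a period of $w\ne0$, so the period is $m$. The orbit has $p=1$ and lies in the disc of radius $|w|+o(1)$. Since $m\alpha=t(1+o(1))$, point 1 gives the bound on $\e_m(w)-\e_m(0)$. Finally, near such an orbit the equation $P_\e^m(w)=w$ is equivalent to $\e=\e_m(w)$, up to a nonvanishing factor. This proves the last two assertions. \qed

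\section{Cycles That Settle on a Regular Leaf}

Sections 5.1--5.4 prove Theorem \ref{settle}.

\subsection{Passing the Critical Point}

After translating $H$ and multiplying $H$ and $\omega$ by a constant, we may assume that $a=0$ and that $H=xy$ in Morse coordinates near the bidisc $|x|,|y|\le3$. The singular point of $\Fol^\e$ near $o$ has two separatrices that depend holomorphically on $\e$, by the Hadamard--Perron theorem with parameters; see \cite[\S7]{IY}. Straighten them to the axes by a change of coordinates $\mathrm{id}+O(\e)$. With $h=xy$, the foliation becomes
\[
d\log h=\e\,q(x,y,\e)\,d\log x,
\]
where $q$ is holomorphic. Taking the exterior derivative of \eqref{basic} at the singular point gives $d\omega(o)=q_0\,dx\wedge dy$, where $q_0=q(0,0,0)$. So $q_0\ne0$.

Use $h$ as the coordinate on the sections $\{x=1\}$ and $\{y=1\}$. A \emph{crossing of sign $\sigma=+1$} starts on $\{x=1\}$ at $h=e^z$, and follows the leaf while $\log y$ moves along the segment from $z$ to $0$. A crossing of sign $\sigma=-1$ is defined with $x$ and $y$ exchanged.

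Let $\re z\le-1$ and let $|\e z|$ be small. Along a crossing $\log h$ changes by $O(\e z)$. At time $s\in[0,1]$ we therefore have $|x|+|y|\le2(e^{s\re z}+e^{(1-s)\re z})$, and the mean of $|x|+|y|$ is $O(1/|\re z|)$. So the final value of $\log h$ is a holomorphic function
\begin{equation}\label{dulac}
D_\sigma(z)=z+\e z\bigl(\sigma q_0+O(|\e|+|\re z|^{-1})\bigr).
\end{equation}
By Cauchy's estimate, $D_\sigma'\ne0$ when $\re z\le-2$ and $|\e z|$ is small.

Since $a$ is ordinary, the transported loop $\delta$ is freely homotopic to a cyclic product of $\ell$ crossings, of signs $\sigma_j$, each followed by an arc that stays away from $o$. These arcs have limits on $S_0$, so their holonomies have the form
\begin{equation}\label{outer}
T_j(h)=h+\e\bigl(b_j+O(|h|+|\e|)\bigr).
\end{equation}
We orient $\delta_a$ as the circle $|x|=\mathrm{const}$ traversed counterclockwise, and fix the sign of $\nu$ by $\nu=\sum\sigma_j$. A half-plane $\re z\ll0$ is identified with a part of $\Bt$. There, one crossing and one arc for each $j$, all with nearly the same $z$, compose to $P_\e$. Letting $z\to-\infty$ in the first-order term gives
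\[
b:=\sum b_j=-I(a)\ne0.
\]

Extend $\sigma_j$, $b_j$ and $T_j$ periodically to $j\in\mathbb Z$. Define $\gamma_0=0$ and $\gamma_{j+1}=\gamma_j-2\pi ib_j/b$, so that $\gamma_{j+\ell}=\gamma_j-2\pi i$. The level sets of $j\mapsto\gamma_j$ are finite. Taking one level set for each class of values modulo $2\pi i$, we obtain each residue modulo $\ell$ exactly once. Since $\nu\ne0$, the sum of the $\sigma_j$ over some level set is nonzero. After shifting the index we may assume that
\begin{equation}\label{mu}
\mu:=\sum_{j:\,\gamma_j=0}\sigma_j\ne0.
\end{equation}

\subsection{Chains}

Let $N$ be a large integer and put $\beta=-b/(2\pi i\nu q_0)$. Introduce variables $\xi$ and $t$, with $|t|\le2$, by
\[
z=2\pi iN+\log(\beta/N)+\log\xi,\qquad \e=\frac{t}{\nu q_0Nm}.
\]
Thus $h=\beta\xi/N$. Put $j_+=\ell\lfloor m/2\rfloor$ and $j_-=j_+-\ell m$.

A \emph{chain} is a sequence $(z_j)_{j_-\le j\le j_+}$, or equivalently $(\log\xi_j)$, with
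\[
e^{z_{j+1}}=T_j\bigl(\exp D_{\sigma_j}(z_j)\bigr).
\]
It is \emph{admissible} if $m^{-2}\le|\xi_j|\le3$ and $|\arg\xi_j|\le6\pi$ for all $j$. A chain determines a path on a leaf, and this path is a loop when $\xi_{j_+}=\xi_{j_-}$. An admissible chain is locally a holomorphic function of $(\log\xi_0,t)$, because $D_\sigma'$ and $T_j'$ do not vanish.

Until the end of Section 5.3, $o(1)$ denotes a quantity that tends to zero uniformly as $\min(N,m)\to\infty$. For an admissible chain,
\[
\e z_j=o(1),\qquad 1/|\re z_j|=o(1),\qquad z_j\xi_j/N=2\pi i\xi_j+o(1).
\]
So \eqref{dulac} and \eqref{outer} give
\begin{equation}\label{S}
\xi_{j+1}-\xi_j=\frac tm\Bigl(\frac{2\pi i\sigma_j}{\nu}\,\xi_j+\gamma_{j+1}-\gamma_j+o(1)\Bigr).
\end{equation}
Summing over one period, we get
\[
\xi_{j+\ell}-\xi_j=\frac{2\pi it}{m}\bigl(\xi_j-1+o(1)\bigr).
\]
Consequently
\begin{equation}\label{circle}
\xi_j=1+(\xi_0-1)e^{it\vartheta_j}+o(1),\qquad\vartheta_j=\frac{2\pi j}{\ell m}.
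\end{equation}

On the disc $|\xi-1|\le0.9$, with principal logarithms, the first $\ell$ steps compose to $P_\e$. Letting $m\to\infty$, we find that $M=b(1-\xi+o(1))$ on this disc. Hence $M=-I$ has a simple zero $u_N$ at $\xi=1+o(1)$, and $M'(u_N)=2\pi i\nu q_0N(1+o(1))$.

We now redefine $t$ as $m\e M'(u_N)/(2\pi i)$, as in Section 4.2. This does not affect \eqref{S} or \eqref{circle}. After multiplication by a constant, the coordinate $w$ of the zero $u_N$ satisfies $w=\xi-1+o(1)$ and is defined for $|w|\le0.8$.

\subsection{Going Around the Saddle Connection}

Choose a small angle $\psi$ such that the open ray of argument $\psi$ contains no point $-\gamma_j$. Choose $\varrho>0$ smaller than every nonzero $|\gamma_j|$. The \emph{lasso} is the following path of $\xi_0$. It goes along the ray from $\frac12e^{i\psi}$ to $\frac\varrho me^{i\psi}$, turns once counterclockwise on the circle $|\xi_0|=\varrho/m$, and returns along the ray. Since $\gamma_j=-2\pi ij/\ell+O(1)$, there is $c_1>0$, independent of $N$ and $m$, such that on the lasso
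\begin{equation}\label{dist}
|m\xi_0+\gamma_j|\ge c_1(1+|j|)\qquad\text{for all }j.
\end{equation}

At $\xi_0=\frac12e^{i\psi}$, and for $t$ near $1$, there is a chain with principal logarithms. Indeed, the steps are $O(1/m)$-close to the identity on $|\xi-1|\le0.9$, and \eqref{circle} keeps the iterates in $|\xi-1|<2/3$ in both directions.

\begin{lem}\label{lasso}
Let $\tau>0$ be small, let $N$ and $m$ be large, and let $|t-1|\le\tau$. The chain above continues along the lasso as an admissible chain, holomorphically in $t$. At the end, $\arg\xi_j$ has its principal value if $\gamma_j\ne0$, and its principal value plus $2\pi$ if $\gamma_j=0$.
\end{lem}

\begin{proof}
Admissible chains form a compact set. So it suffices to show that, as long as the continuation is admissible, it satisfies the defining inequalities strictly. By \eqref{circle}, $|\xi_j|<5/2$. Fix a small $\rho_0>0$ and distinguish two cases.

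\emph{Case 1: $|\xi_0|\le\rho_0$ and $|j|\le\rho_0m$.} By \eqref{S}, all terms of the chain between $\xi_0$ and $\xi_j$ are $O(\rho_0)$. Summing \eqref{S} and using \eqref{dist}, we get
\[
|m\xi_j-(m\xi_0+\gamma_j)|\le C|j|(\tau+\rho_0+o(1))\le\tfrac14|m\xi_0+\gamma_j|,
\]
if $\tau$ and $\rho_0$ are small compared with $c_1$.

\emph{Case 2: $|\xi_0|\ge\rho_0$ or $|j|\ge\rho_0m$.} Put $Y=1-(1-|\xi_0|)e^{i\vartheta_j}$. Then $\re Y\ge0$. Since $|\vartheta_j|\le\pi+o(1)$, we also have $|Y|\ge c_2(|\xi_0|+|\vartheta_j|)$ with an absolute constant $c_2>0$. In particular $|Y|$ is bounded below independently of $N$ and $m$. By \eqref{circle},
\[
|\xi_j-Y|\le C\bigl(|\psi||\xi_0|+\tau|\vartheta_j|\bigr)+o(1)\le\tfrac14|Y|.
\]
So the principal argument of $\xi_j$ is less than $2\pi/3$ in absolute value.

In both cases $|\xi_j|>m^{-2}$. While Case 2 applies, $\arg\xi_j$ stays on one branch. While Case 1 applies, it follows $\arg(m\xi_0+\gamma_j)$ to within $\pi/12$, up to a constant multiple of $2\pi$. The latter argument varies by at most $\pi$ on each passage along the ray, and by at most $2\pi$ on the circle. Hence $|\arg\xi_j|<6\pi$. The net change of $\arg(m\xi_0+\gamma_j)$ during Case 1 is $2\pi$ if $\gamma_j=0$, and zero otherwise. This gives the last assertion. Holomorphic dependence on $t$ follows from uniqueness of the continuation.
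\end{proof}

At each point of the lasso, \eqref{circle} gives
\[
\xi_{j_+}-\xi_{j_-}=2i(\xi_0-1)\sin\pi t+o(1),
\]
and $|\xi_0-1|>1/3$. By Rouch\'e's theorem the left side has exactly one zero in $|t-1|<\tau$, and it is simple. So the zero is locally a holomorphic function of $\log\xi_0$, and we obtain a continuous family of loops on leaves.

At the start of the lasso the closed chain is a periodic orbit of $P_\e$ with $|w|$ close to $1/2$. By the uniqueness in Section 4.2, it is the $m$-fold cycle with $\e=\e_m(w)$.

\subsection{The Descent to $\e=0$}

From now on $N$ is fixed, and constants may depend on it. Choose $n$ such that $\gamma_j=0$ implies $|j|<n\ell$. Let $W_\e$ be the composition of the steps from $-n\ell$ to $n\ell$, with the branches reached at the end of the lasso. It is holomorphic on $|\xi-1|<0.9$, does not depend on $m$, and equals the identity at $\e=0$.

Adding $2\pi i$ to $z$ inserts $\sigma$ turns along $\delta_a$ into a crossing of sign $\sigma$. This changes the first-order term of its holonomy by $\sigma J$, where
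\[
J(u)=u\oint_{\delta_a}q\Bigl(x,\frac ux,0\Bigr)\frac{dx}{x}=2\pi iq_0u+O(u^2).
\]
First-order terms add under composition. By Lemma \ref{lasso},
\[
Q_\e:=W_\e^{-1}\circ P_\e^{2n}=\mathrm{id}-\e\mu J+O(\e^2).
\]
By \eqref{mu}, and because $N$ is large, $\mu J$ has no zero on our disc.

The closed chain at the end of the lasso gives a fixed point $\xi_{-n\ell}$ of $P_\e^{m-2n}\circ W_\e$. Fixed points of this map correspond, under $Q_\e^{-1}$, to solutions of $P_\e^m(w)=Q_\e(w)$. Subtract $w$, divide by $t$ and use \eqref{rot}. For $|w|\le3/4$ and $t\in\mathcal T$ the equation becomes
\begin{equation}\label{node}
w\Bigl(\frac{e^{2\pi it}-1}{t}+O\Bigl(\frac1m\Bigr)\Bigr)=\frac{U(w,t)}{m}.
\end{equation}
All terms are holomorphic, also at $t=0$, and $|U|$ lies between two positive constants independent of $m$. Rouch\'e's theorem gives two connected pieces of the solution curve.

\smallskip
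\noindent(a) For $m^{-1/2}\le|w|\le3/4$ there is a unique root $t(w)$ in $|t-1|<\tau$, and it is simple. The end of the lasso lies on this piece.

\noindent(b) For $t\in\mathcal T$ with $|t-1|\ge m^{-2/3}$ there is a unique root $w(t)$ in $|w|<3/4$, and it is simple. Moreover $w(0)=O(1/m)$.
\smallskip

When $|w|=m^{-1/2}$, equation \eqref{node} shows that $|t(w)-1|$ is comparable to $m^{-1/2}$, because $|U|$ is bounded below. So the two pieces overlap. We follow (a) into the overlap, and then (b) to $t=0$. The corresponding loops vary continuously. At $t=0$ the loop lies on the regular fibre over $u=u_N+O(1/m)$ and is homologous to $m\delta(u)+\mu\delta_a$. Throughout, $|t|\le2$, so $|\e|\le C/m$.

It remains to control the multiplier. All the roots used above are simple. So the whole path runs on a smooth complex curve, on which $\e$ is a holomorphic function. At the end of the path $\e$ is a local coordinate. By the identity theorem it is nonconstant near every point of the path. In particular, $\e_m$ is nonconstant.

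The zeros of $\e$ and of $d\e$ on the curve are therefore isolated, and we avoid them by small detours, apart from the endpoint. We may start from any $w\neq0$ with $\e_m'(w)\ne0$, since such points form a connected set. Where $\e\ne0$ and $d\e\ne0$, the equation that closes the loop has nonzero derivative along the cross-section. This means that the multiplier differs from $1$. Theorem \ref{settle} is proved. \qed

\subsection{Proof of Corollary \ref{almost}}

We use the following known fact \cite{G1}, \cite[\S26]{IY}. For generic $H$ of degree $n+1$ there are $n^2$ forms of degree at most $2n-1$ whose period matrix, over a basis of $H_1(S_u)$, has determinant $c\prod_{a\in\Sigma}(u-a)$ with $c\ne0$.

Since $\nu\ne0$, the classes $\delta$ and $\delta_a$ are linearly independent. So the integrals $I=I_\omega$, $\omega\in V$, have no common zero on $\Bt$. Suppose that $I_\omega(a)=0$ for all $\omega\in V$. Then the periods over $\delta$ are $O((u-a)\log(u-a))$ and those over $\delta_a$ are $O(u-a)$, while all periods are bounded as $u\to a$ in a sector. The determinant would be $o(u-a)$, which is false. Also $d\omega(o)\ne0$ for $\omega=y\,dx$. Hence \eqref{generic} excludes exactly two hyperplanes.

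The set $\{(u,\omega):I_\omega(u)=0\}$ is a vector bundle over $\Bt$. Its subset $Z$ defined by $I_\omega'(u)\ne0$ is the complement of a proper analytic subset, so it is connected. The projection $Z\to V$ is locally biholomorphic. By Theorem \ref{settle}, $Z$ contains a point $z_*$ at which $\e_m$ is nonconstant for all large $m$.

Exhaust $Z$ by connected, relatively compact open sets $Z_l\ni z_*$. The construction of $\e_m$ near $w=0$ is holomorphic in the point of $Z_l$, and works uniformly for $m\ge m(l)$. The condition that $\e_m$ be constant says that $P^m_{\e_m(0)}$ is the identity germ, so it defines an analytic subset of $Z_l$. After increasing $m(l)$, this subset misses $z_*$ and has measure zero. The projections of these countably many subsets form a null set in $V$. For $\omega$ outside it, every simple zero has $\e_m$ nonconstant for all large $m$. Now apply Theorem \ref{simple}. \qed

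\section{A Foliation Whose Multi-Fold Cycles Do Not Settle}

We prove Theorem \ref{example}. The substitution below is adapted from the example in \cite{D1}.

Use the cross-section $\{x=1\}$. We have $k=1$ and $M(u)=2\pi iu(u-1)$. So $\phi(w)=1/(1-w)$ and $R=1$. The fibre $S_1$ is a leaf for all $\e$, so the coordinate of Section 2.1 is $w=1-1/H$. Dividing \eqref{basic} by $H(H-1)$ gives
\[
\Bigl(1+\frac{\e xw}{1-w}\Bigr)\frac{dw}{w}+\e\,\frac{dx}{x}=0 .
\]
Hence $\alpha(\e)=\e$ and $\e_m(0)=1/m$. In the variable $X=1/x$ the equation is linear:
\begin{equation}\label{linear}
\e w\,\frac{dX}{dw}=X+\frac{\e w}{1-w}.
\end{equation}

Fix $0<|w_0|<1$ and let $\e=\e_m(w_0)$. By Theorem \ref{simple}, $1/\e=m+o(1)$. During each turn along $\delta$, $\log w$ changes by $2\pi i\e(1+O(\e))$. So along the $m$-fold cycle $w$ winds once around $0$ in the punctured unit disc. The corresponding solution of \eqref{linear} returns to its initial value, and is therefore single-valued on the punctured disc.

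Its Laurent coefficients satisfy $(n-1/\e)X_n=1$ for $n\ge1$, and $(n-1/\e)X_n=0$ for $n\le0$. It follows that $1/\e$ is not an integer. The condition $X(w_0)=1$ reads
\[
\sum_{n\ge1}\frac{w_0^n}{n-1/\e}=1 .
\]
By dominated convergence, the terms with $n\ne m$ contribute $o(1)$. Hence $m-1/\e=w_0^m(1+o(1))$, which is the stated formula.

By \eqref{linear}, the multiplier of the cycle is $e^{2\pi i/\e}\ne1$. The same formula holds for its continuation to nearby values of $\e$.

Suppose that the cycle settles along a path $\e(s)$. For $s<1$ the cycle and its multiplier are continued analytically in $\e$, so the multiplier equals $e^{2\pi i/\e(s)}$. Every loop on a leaf of $\Fol^0$ has multiplier $1$. By continuity, $e^{2\pi i/\e(s)}\to1$ as $s\to1$. The continuous function $1/\e(s)$ must then converge to an integer, which contradicts $\e(s)\to0$. \qed

\end{document}
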